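\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\brax}[1]{\left( #1 \right)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\begin{document}

\title{The maximum number of triangles in suspension-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35}
\keywords{Generalized Tur\'an problems, even wheels, triangle removal lemma, small-set expansion.}

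\begin{abstract}
Let $H$ be a bipartite graph with $\ex(n,H)=O(n^\alpha)$, where $1<\alpha<2$. How many triangles can an $n$-vertex graph have if no vertex neighborhood contains $H$? The triangle removal lemma improves the trivial bound $O(n^{1+\alpha})$ by a factor of $e^{\Omega(\log^* n)}$. We prove the bound $O\brax{n^{1+\alpha}(\log\log n)^{-c}}$ for every such $H$, and the bound $O\brax{n^{2+1/k}(\log n)^{-1/(40k)}}$ for $H=C_{2k}$. The first bound follows from a new form of the triangle removal lemma: for families of triangles whose links are small-set expanders, with any positive exponent, the tower can be replaced by a double exponential.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For graphs $T$ and $F$, the \emph{generalized Tur\'an number} $\ex(n,T,F)$ is the largest number of copies of $T$ that an $n$-vertex graph with no copy of $F$ can contain. Its systematic study goes back to Alon and Shikhelman~\cite{AS}. When $T=K_3$ and $\chi(F)=3$, a basic family of forbidden graphs is given by the \emph{suspensions} $\widehat H$, formed by joining one new vertex to every vertex of a bipartite graph $H$. A graph is $\widehat H$-free exactly when all its neighborhoods are $H$-free. Thus $\ex(n,H)=O(n^\alpha)$ implies $\ex(n,K_3,\widehat H)=O(n^{1+\alpha})$.

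Mubayi and Mukherjee~\cite{MM} showed that this estimate is not tight for complete bipartite graphs or for even cycles. They proved $\ex(n,K_3,K_{1,s,t})=o(n^{3-1/s})$ for $s\le t$, and $\ex(n,K_3,\widehat C_{2k})=o(n^{2+1/k})$. Balogh, Jiang, and Luo~\cite{BJL} extended the first result to larger cliques. Methuku (see \cite[Theorem~6.1]{MM}) proved that $\ex(n,K_3,\widehat H)=o(n^{1+\alpha})$ whenever $\ex(n,H)=O(n^\alpha)$ with $1<\alpha<2$. All these arguments pass through the removal lemma~\cite{RS}. Even with Fox's bound~\cite{Fox}, they gain only a factor of $e^{\Omega(\log^* n)}$, where $\log^*$ is the iterated logarithm.

Mubayi and Mukherjee raised the question of whether avoiding the removal lemma leads to much stronger statements. Calbet and Goenka~\cite{CG} answered it for complete bipartite $H$, showing that $\ex(n,K_3,K_{1,s,t})=O\brax{n^{3-1/s}(\log n)^{-1+1/s}}$ for $2\le s\le t$. Their proof depends on the K\H{o}v\'ari-S\'os-Tur\'an bound for very unbalanced bipartite graphs, which has no counterpart for general $H$. We answer the question in the full generality of Methuku's theorem.

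\begin{theorem}
\label{thm:main}
For every $1<\alpha<2$ there is $c>0$ such that every bipartite graph $H$ with $\ex(n,H)=O(n^\alpha)$ satisfies
\[
\ex(n,K_3,\widehat H)=O\brax{n^{1+\alpha}(\log\log n)^{-c}}.
\]
\end{theorem}

For the even wheels $\widehat C_{2k}$ we gain a power of $\log n$, which Calbet and Goenka did for $k=2$.

\begin{theorem}
\label{thm:wheel}
For every $k\ge 2$, we have $\ex(n,K_3,\widehat C_{2k})=O\brax{n^{2+1/k}(\log n)^{-1/(40k)}}$.
\end{theorem}

Theorem~\ref{thm:main} comes from a removal lemma in which no subgraph is forbidden. Let $\cT$ be a nonempty family of triangles in a graph with vertex set $V$. For $X,Y,Z\subseteq V$, let $p(X,Y,Z)$ be the probability that a uniformly random triangle of $\cT$, with its vertices in random order, lies in $X\times Y\times Z$.

\begin{theorem}
\label{thm:removal}
For every $0<\eps\le 1$ there is $C>0$ such that the following holds for all $K\ge 2$, with $\delta=\exp(-\exp(K^C))$. Let $G$ be a graph on a set $V$ of $n$ vertices. Suppose that some nonempty family of triangles of $G$ satisfies
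\begin{enumerate}[label=\textup{(\roman*)}]
\item $p(\{x\},\{y\},V)\le K/n^2$ for all $x,y\in V$, and
\item $p(X,U,U)\le K\,(|X|/n)\,(|U|/n)^{1+\eps}$ for all $X,U\subseteq V$ with $|X|,|U|\ge\delta n$.
\end{enumerate}
Then $G$ has at least $\delta n^3$ triangles.
\end{theorem}

Any family of at least $n^2/K$ edge-disjoint triangles satisfies (i), and (i) implies (ii) with $\eps=0$. So the case $\eps=0$ is the triangle removal lemma, for which Fox's bound on $1/\delta$ is a tower of height $O(\log K)$. Theorem~\ref{thm:removal} says that any fixed $\eps>0$ reduces the tower to two exponentials. Condition (ii) asks that small sets expand in the link of a vertex, on average over $X$.

Better bounds are available under pseudorandomness assumptions. The work of Kelley, Lovett, and Meka~\cite{KLM} and of Kelley and Lyu~\cite{KL} gives quasi-polynomial bounds for families that are evenly spread over large boxes (see also \cite[Section~4.3]{JLO}). In contrast, (ii) allows the family to be denser than average by a factor of $K\gamma^{-1+\eps}$ on boxes with sides $\gamma n$. This tolerance is what lets us treat a graph $H$ about which we know only a bound on $\ex(n,H)$.

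We do not obtain a power saving, and for $K_{1,s,t}$ we do not improve on \cite{CG}. In particular, there is still a polynomial gap between the upper bound for $\ex(n,K_3,K_{1,2,2})$ and the recent lower bound $n^{2.0002}$ of Goenka~\cite{Goe}. We also do not know whether the double exponential in Theorem~\ref{thm:removal} is necessary.

Our proofs combine several known ideas. As in \cite{CG}, we classify vertices by their adjacencies to a small set. The set is chosen to make most pairs of neighborhoods nearly uncorrelated inside most classes. We then use expansion to transfer this property from uniformly random pairs to pairs drawn from a link. This is the local-to-global principle of correlation rounding~\cite{BRS,RT}, applied link by link in the spirit of Garland~\cite{Gar}. Finally, we measure progress by entropy, following Fox~\cite{Fox}. The tower disappears because, for a partition into $R$ parts, the random walk in a link spreads out in $O(\log\log R)$ steps. As a result, a constant gain in entropy multiplies $\log\log R$ only by a constant.

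\section{Proofs}
\label{sec:proof}

For even cycles we use the bound $\ex(n,C_{2k})=O(n^{1+1/k})$ of Bondy and Simonovits~\cite{BS} and the following unbalanced version~\cite{NV}.

\begin{theorem}[Naor-Verstra\"ete]
\label{thm:NV}
Fix $k\ge 2$. A $C_{2k}$-free bipartite graph with parts of sizes $a\le n$ has $O\brax{(an)^{(k+1)/(2k)}+n}$ edges if $k$ is odd, and $O\brax{a^{(k+2)/(2k)}n^{1/2}+n}$ edges if $k$ is even. In either case it has $O\brax{a^{1/2}n^{1/2+1/k}+n}$ edges.
\end{theorem}

We now fix notation. Logarithms are natural. The symbol $\E$ denotes the uniform average over all vertex variables, or over those in the subscript if there is one. We put $\|\varphi\|_2=(\E\varphi^2)^{1/2}$, and $\lambda(U)=|U|/n$ for $U\subseteq V$. If $\cP$ is a partition of $V$ and $f$ is a function on $V^j$, then $f_\cP$ is obtained by averaging $f$ over each product of $j$ parts. We call $f$ \emph{$\cP$-measurable} if $f=f_\cP$, and we use the same term for sets.

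Let $A$ be the adjacency matrix of $G$. Given a nonempty family $\cT$ of triangles of $G$, let $\mu(x,y,z)=n^3/(6|\cT|)$ if $\{x,y,z\}\in\cT$, and $\mu(x,y,z)=0$ otherwise. Let $m(x,y)=\E_z\,\mu(x,y,z)$. Both functions are symmetric and have mean $1$, and $\E_z\,\mu_\cP(x,y,z)=m_\cP(x,y)$. Condition (i) says that $m\le KA$, and it implies $m_\cP\le K$. For $S\subseteq V^2$ we write $m(S)=\E[m\one_S]$ and $m_\cP(S)=\E[m_\cP\one_S]$.

A \emph{kernel} is a symmetric function $f\colon V^2\to[0,1]$. We count its triangles with the weight $\mu_\cP$, setting
\[
T_\cP(f)=\E\big[\mu_\cP(x,y,z)f(x,y)f(y,z)f(x,z)\big].
\]
Given a kernel $f$ and a partition $\cQ$, let $\Cov_x(y,z)$ be the covariance of $f(x',y)$ and $f(x',z)$, where $x'$ is uniform in the part of $\cQ$ containing $x$. Define
\[
\kappa_{f,\cQ}(x,y,z)=\Cov_x(y,z)^2 .
\]
For each $x$, the matrix $\kappa_{f,\cQ}(x,\cdot,\cdot)$ has entries in $[0,1]$. It is positive semidefinite, being the entrywise square of a covariance matrix. Our first lemma is a version of the pinning lemma of \cite{BRS,RT}.

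\begin{lemma}
\label{lem:pin}
Let $f$ be a kernel, $\cP$ a partition, and $r>0$. By cutting the parts of $\cP$ along at most $r$ sets of the form $\{x: f(x,z)>u\}$, one can obtain a partition $\cQ$ with $\E\,\kappa_{f,\cQ}\le 1/r$. In particular, $|\cQ|\le 2^r|\cP|$.
\end{lemma}

\begin{proof}
Consider the potential $\E_{x,y}\Cov_x(y,y)\in[0,1]$ of the current partition $\cQ$. If a part is split by a set $U$, then the mean conditional variance of a function $\varphi$ on that part drops by
\[
\Cov(\varphi,\one_U)^2/\Var(\one_U)\ge \Cov(\varphi,\one_U)^2,
\]
with all quantities computed on that part. If the part is not split, this covariance is zero. Take $U=\{x:f(x,z)>u\}$, with $z\in V$ and $u\in[0,1]$ uniformly random. The average of $\one_U$ over $u$ is $f(\cdot,z)$, so by Jensen's inequality the potential drops by at least $\E\,\kappa_{f,\cQ}$ in expectation. Hence, as long as $\E\,\kappa_{f,\cQ}>1/r$, some cut lowers the potential by more than $1/r$. This can happen at most $r$ times.
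\end{proof}

\begin{lemma}
\label{lem:count}
Assume \textup{(i)}, and let $\cQ$ be a partition that refines $\cP$ or equals it.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every kernel $f$ satisfies $|T_\cP(f)-T_\cP(f_\cQ)|\le 3\brax{\E[\mu_\cP\,\kappa_{f,\cQ}]}^{1/2}$.
\item If $G$ has at most $\beta n^3$ triangles, then $T_\cP(A)\le K(6\beta|\cP|)^{1/2}$.
\item For every $\theta>0$, the set $S=\{A_\cQ<\theta\}$ satisfies $m(S)\le K\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x'$ and $y'$ be independent and uniform in the parts of $\cQ$ containing $x$ and $y$, respectively. Put $g(x,y)=\E_{x'}f(x',y)$. Since $\mu_\cP$ is $\cQ$-measurable, we may average the remaining factors over the part of $\cQ$ containing any one variable. Doing so for $x$, $y$, and $z$ in turn gives
\begin{align*}
T_\cP(f)&=\E\Big[\mu_\cP\, f(y,z)\big(g(x,y)g(x,z)+\Cov_x(y,z)\big)\Big],\\
\E\big[\mu_\cP\, f(y,z)g(x,y)g(x,z)\big]&=\E\Big[\mu_\cP\, g(x,z)\big(f_\cQ(x,y)g(y,z)+\E_{x'}\Cov_y(x',z)\big)\Big],\\
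\E\big[\mu_\cP\, f_\cQ(x,y)g(x,z)g(y,z)\big]&=\E\Big[\mu_\cP\, f_\cQ(x,y)\big(f_\cQ(x,z)f_\cQ(y,z)+\E_{x',y'}\Cov_z(x',y')\big)\Big].
\end{align*}
As $\mu_\cP$ is symmetric and $\cQ$-measurable, each of the three covariance terms contributes at most $\E[\mu_\cP\,|\Cov_x(y,z)|]$ in absolute value. Now apply the Cauchy-Schwarz inequality.

(b) If $P_z$ is the part of $\cP$ containing $z$, then $\lambda(P_z)\mu_\cP(x,y,z)\le m_\cP(x,y)\le K$. We also have $\E_{x,y}\,\mu_\cP(x,y,z)\le K$. Therefore $\E\,\mu_\cP^2\le K^2\,\E_z\,\lambda(P_z)^{-1}=K^2|\cP|$, and the claim follows from the Cauchy-Schwarz inequality.

(c) Since $S$ is $\cQ$-measurable, $m(S)\le K\,\E[A\one_S]=K\,\E[A_\cQ\one_S]\le K\theta$.
\end{proof}

Lemma~\ref{lem:pin} controls the uniform average of $\kappa_{f,\cQ}$, whereas Lemma~\ref{lem:count} needs its average with weight $\mu_\cP$. The next lemma connects the two by an iteration of the type introduced by Nash~\cite{Nash}. It is the only place where (ii) is used directly.

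\begin{lemma}
\label{lem:link}
Assume \textup{(i)} and \textup{(ii)}, let $\delta\le\sigma\le e^{-e}$, and put
\[
\tau=\big\lceil (3/\eps)\log\log(1/\sigma)\big\rceil,\qquad \Gamma=8eK^3(18K/\eps)^{6/\eps}.
\]
Let $\kappa\colon V^3\to[0,1]$ be such that $\kappa(x,\cdot,\cdot)$ is positive semidefinite for every $x$. Then every partition $\cP$ satisfies
\[
\E[\mu_\cP\,\kappa]\le 3K|\cP|\sigma+2\,(\Gamma\,\E\kappa)^{1/(2\tau)}.
\]
\end{lemma}

\begin{proof}
Call a part $P\in\cP$ \emph{large} if $\lambda(P)\ge\sigma$. The other parts have total measure at most $|\cP|\sigma$, so the triples meeting them contribute at most $3K|\cP|\sigma$.

Fix $x$ in a large part $X$. Let $W(y,z)=\mu_\cP(x,y,z)$ if $y$ and $z$ both lie in large parts, and $W(y,z)=0$ otherwise. Then $W$ is symmetric, nonnegative, and $\cP$-measurable, and $\E_zW(y,z)\le K$. Write $W\varphi(y)=\E_zW(y,z)\varphi(z)$. We claim that for every $\cP$-measurable $\varphi\ge0$ and every $N>0$,
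\begin{equation}
\label{eqn:nash}
\E\varphi\le 1\ \text{ and }\ \|\varphi\|_2\le N\qquad\Longrightarrow\qquad \|W\varphi\|_2\le (18K/\eps)\,N^{1-\eps/3}.
\end{equation}

First let $Y$ be a nonempty union of large parts, and put $a=\lambda(Y)$ and $\psi=W\one_Y$. Then $0\le \psi\le K$ and $\E\psi\le Ka$. The set $Z=\{\psi>Ka^{\eps/3}\}$ is a union of large parts, and $\lambda(Z)\le a^{1-\eps/3}$. Hence $U=Y\cup Z$ satisfies $\sigma\le\lambda(U)\le 2a^{1-\eps/3}$. Since $(1-\eps/3)(1+\eps)\ge1+\eps/3$, condition (ii) gives
\[
\E[\psi\one_Z]\le \frac{p(X,U,U)}{\lambda(X)}\le K\lambda(U)^{1+\eps}\le 4Ka^{1+\eps/3}.
\]
It follows that $\E\psi^2\le Ka^{\eps/3}\,\E\psi+K\,\E[\psi\one_Z]\le5K^2a^{1+\eps/3}$, so
\[
\|W\one_Y\|_2\le 3K\lambda(Y)^{1/2+\eps/6}.
\]
The same bound holds for every $\cP$-measurable set $Y$, because parts that are not large do not affect $W\one_Y$. Now write $\varphi=\int_0^\infty\one_{\{\varphi>u\}}\,du$ and use $\lambda(\{\varphi>u\})\le\min(1/u,N^2/u^2)$. Splitting the integral at $u=N^2$, we obtain
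\[
\|W\varphi\|_2\le 3K\int_0^\infty\min\brax{\frac1u,\frac{N^2}{u^2}}^{1/2+\eps/6}du=3K\brax{\frac{1}{1/2-\eps/6}+\frac3\eps}N^{1-\eps/3},
\]
which proves \eqref{eqn:nash}.

Next we normalize $W$. Let $w(y)=1+\E_zW(y,z)\in[1,2K]$ and $\Phi\varphi=(W\varphi)/w$. The operator $\Phi$ is self-adjoint for the inner product $\langle\varphi,\psi\rangle_w=\E[w\varphi\psi]$. For $\varphi\ge0$ we have $0\le\Phi\varphi\le W\varphi$ and $\E[w\,\Phi\varphi]\le\E[w\varphi]$. For $j\ge1$, define the symmetric function $q_j$ by
\[
\Phi^j\varphi(y)=\E_z\,w(z)q_j(y,z)\varphi(z).
\]
If $z$ is not in a large part, then $q_j(\cdot,z)=0$. If $z$ is in a large part $P$, then $q_j(\cdot,z)=\Phi^j\varphi_0$, where $\varphi_0=\one_P/(w(z)\lambda(P))$. Here $\E[w\varphi_0]=1$ and $\|\varphi_0\|_2\le\sigma^{-1/2}$. Every iterate $\Phi^j\varphi_0$ is therefore nonnegative, $\cP$-measurable, and of mean at most $1$. Applying \eqref{eqn:nash} $\tau$ times gives
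\[
\|q_\tau(\cdot,z)\|_2\le(18K/\eps)^{3/\eps}\,\sigma^{-(1-\eps/3)^\tau/2}\le e^{1/2}(18K/\eps)^{3/\eps}.
\]
Since $q_{2\tau}(y,z)=\langle q_\tau(\cdot,y),q_\tau(\cdot,z)\rangle_w$ and $w\le 2K$, we conclude that
\begin{equation}
\label{eqn:mix}
w(y)w(z)q_{2\tau}(y,z)\le\Gamma\qquad\text{for all }y,z\in V.
\end{equation}

Finally, write $\kappa(x,y,z)=\sum_i\psi_i(y)\psi_i(z)$, and let $\theta_1,\dots,\theta_n$ be the eigenvalues of $\Phi$. By the spectral theorem, there are $c_1,\dots,c_n\ge0$ with $\sum_i\langle\psi_i,\Phi^j\psi_i\rangle_w=\sum_hc_h\theta_h^j$ for all $j\ge0$. Taking $j=0$, $1$, and $2\tau$, and using \eqref{eqn:mix} and $0\le\kappa\le1$, we get
\[
\sum_hc_h\le\E_yw(y),\qquad \sum_hc_h\theta_h=\E_{y,z}[W\kappa],\qquad \sum_hc_h\theta_h^{2\tau}\le\Gamma\,\E_{y,z}\kappa .
\]
H\"older's inequality now gives
\[
\E_{y,z}[W\kappa]\le(\E_yw(y))^{1-1/(2\tau)}\,(\Gamma\,\E_{y,z}\kappa)^{1/(2\tau)}.
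\]
We have $\E_yw(y)\le1+\E_{y,z}\,\mu_\cP(x,y,z)$, and the right side has mean $2$ over $x\in V$. Averaging over $x$ and applying H\"older's inequality again completes the proof.
\end{proof}

We measure the size of a partition by
\[
\ell(\cP)=\log K+\log\log(e|\cP|).
\]
The last three lemmas show that counting triangles with error $e^{-s}$ costs a factor of only $O(s)$ in $\ell$.

\begin{lemma}
\label{lem:reg}
There is $C_1=C_1(\eps)\ge1$ with the following property. Assume \textup{(i)} and \textup{(ii)} with $K\ge e^{512}$. Let $\cP$ be a partition with $\delta\le K^{-130}/|\cP|$, let $f$ be a kernel, and let $1\le s\le64\log K$. Then, by cutting the parts of $\cP$ along sets of the form $\{x:f(x,z)>u\}$, one can obtain a partition $\cQ$ with
\[
|T_\cP(f)-T_\cP(f_\cQ)|\le e^{-s}\qquad\text{and}\qquad\ell(\cQ)\le C_1s\,\ell(\cP).
\]
\end{lemma}

\begin{proof}
Put $\sigma=K^{-130}/|\cP|$, and let $\tau$ and $\Gamma$ be as in Lemma~\ref{lem:link}. Since
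\[
\log\log(1/\sigma)\le\log(130\log K)+\log\log(e|\cP|)\le\ell(\cP),
\]
we have $\tau\le4\ell(\cP)/\eps$. Obtain $\cQ$ from Lemma~\ref{lem:pin} with $r=\Gamma\,(36e^{2s})^{2\tau}$. By Lemma~\ref{lem:link} and the inequality $e^{-2s}\ge K^{-128}$,
\[
\E[\mu_\cP\,\kappa_{f,\cQ}]\le3K^{-129}+e^{-2s}/18\le e^{-2s}/9.
\]
The first conclusion now follows from Lemma~\ref{lem:count}(a). For the second, note that $\log(e|\cQ|)\le r+\log(e|\cP|)\le2r\log(e|\cP|)$. Hence
\[
\ell(\cQ)\le\ell(\cP)+\log(2\Gamma)+2\tau(2s+\log36)=O_\eps(s\,\ell(\cP)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Replacing $K$ by a fixed power of itself changes only the constant $C$, so we may assume that $K\ge e^{512}$. Let $\xi=1/(200\log(8C_1))$, with $C_1$ from Lemma~\ref{lem:reg}. For a partition $\cP$, let $\Ent(\cP)=\E[m_\cP\log m_\cP]$. By Jensen's inequality and (i), this lies in $[0,\log K]$. Fix a partition $\cP$ that maximizes
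\[
\Ent(\cP)-\xi\log\ell(\cP).
\]
Comparison with the partition into one part gives $\ell(\cP)\le K^{1/\xi}\log K$, and so $|\cP|\le\exp(\exp(K^{1+1/\xi}))$. We choose $C=C(\eps)$ so large that this implies $\delta\le K^{-131}/|\cP|$. Then Lemma~\ref{lem:reg} applies to $\cP$. By maximality, every refinement $\cQ$ of $\cP$ satisfies
\begin{equation}
\label{eqn:max}
D(\cQ):=\E\Big[m_\cQ\log\frac{m_\cQ}{m_\cP}\Big]=\Ent(\cQ)-\Ent(\cP)\le\xi\log\frac{\ell(\cQ)}{\ell(\cP)}.
\end{equation}

Suppose that $G$ has fewer than $\delta n^3$ triangles. Then $T_\cP(A)\le K^{-64}$ by Lemma~\ref{lem:count}(b). Let $J\ge3$ be the least integer with $8^J\ge\log K$, so that $8^J\le8\log K$. We show, for $j=J,J-1,\dots,3$ in turn, that there are a refinement $\cQ_j$ of $\cP$ and a symmetric $\cQ_j$-measurable set $S_j\subseteq V^2$ such that
\begin{equation}
\label{eqn:descent}
D(\cQ_j)\le\frac{j+1}{200},\qquad T_\cP(1-\one_{S_j})\le e^{-8^j},\qquad m(S_j)\le2^{-j}.
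\end{equation}
Thus $S_j$ has little mass under $m$, but almost every triple drawn from $\mu_\cP$ contains a pair from $S_j$.

Each step has the same form. Put $s=8^j$. We will choose a kernel $f$ with $T_\cP(f)\le e^{-8s}$. Let $\cQ_j$ be given by Lemma~\ref{lem:reg} for $\cP$ and $f$, with $8s$ in place of $s$, and define
\[
S_j=\{f_{\cQ_j}<e^{-2s}\}.
\]
By \eqref{eqn:max}, we have $D(\cQ_j)\le\xi\log(C_18^{j+1})\le(j+1)/200$. Moreover,
\[
T_\cP(1-\one_{S_j})\le e^{6s}\,T_\cP(f_{\cQ_j})\le2e^{-2s}\le e^{-s}.
\]
It remains to choose $f$ so that $m(S_j)\le2^{-j}$.

For $j=J$, take $f=A$. This is allowed because $K^{-64}\le e^{-8s}$. Lemma~\ref{lem:count}(c) gives $m(S_J)\le Ke^{-2s}\le e^{-s}\le2^{-J}$.

For $j<J$, let $\rho=m_{\cQ_{j+1}}/m_\cP$, with $\rho=0$ where $m_\cP=0$. Define
\[
F=\{\rho>e^s\},\qquad \Omega=V^2\setminus(S_{j+1}\cup F),\qquad f=e^{-s}\rho\,\one_\Omega .
\]
Then $f$ is a kernel and $f\le1-\one_{S_{j+1}}$, so $T_\cP(f)\le e^{-8s}$, as required. Since $f$ is $\cQ_{j+1}$-measurable, the sets along which we cut are unions of parts of $\cQ_{j+1}$. Hence $\cQ_{j+1}$ refines $\cQ_j$, and the sets $F$, $\Omega$, and $S_j$ are all $\cQ_{j+1}$-measurable. Using $\rho\log\rho\ge-1$, we obtain
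\[
s\cdot m(F)\le\E[m_\cP\,\rho\log\rho\cdot\one_F]\le D(\cQ_{j+1})+1\le j+1 .
\]
Since $m_\cP\one_{S_j}$ is $\cQ_j$-measurable, we also have
\[
m(S_j\cap\Omega)=\E[m_\cP\,\rho\,\one_\Omega\one_{S_j}]=e^s\,\E[m_\cP f\,\one_{S_j}]=e^s\,\E[m_\cP f_{\cQ_j}\one_{S_j}]\le e^{-s}.
\]
Therefore
\[
m(S_j)\le m(S_{j+1})+m(F)+m(S_j\cap\Omega)\le2^{-j-1}+(j+2)8^{-j}\le2^{-j}.
\]
This proves \eqref{eqn:descent}.

Now take $j=3$. The union bound gives $T_\cP(1-\one_{S_3})\ge1-3m_\cP(S_3)$, so $m_\cP(S_3)\ge1/4$. On the other hand, $m_{\cQ_3}(S_3)=m(S_3)\le1/8$. Pinsker's inequality yields $D(\cQ_3)\ge2(1/8)^2=1/32$, which contradicts $D(\cQ_3)\le1/50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $C_0\ge1$ with $\ex(a,H)\le C_0a^\alpha$ for all $a\ge1$. Let $G$ be an $\widehat H$-free graph on $n$ vertices with at least $n^{1+\alpha}/M$ triangles, where $M\ge2$. We need to show that $M=\Omega((\log\log n)^c)$.

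For a vertex $v$, let $G_v$ be the graph induced on its neighborhood. Every set $U\subseteq V$ contains at most $C_0|U|^\alpha$ edges of $G_v$. For a parameter $L\ge1$, call an edge of $G$ \emph{heavy} if it lies in more than $Ln^{\alpha-1}$ triangles. Let $Y_v$ be the set of vertices joined to $v$ by a heavy edge. These are the vertices of degree greater than $Ln^{\alpha-1}$ in $G_v$, so $|Y_v|\le2C_0n/L$.

If $Y_v\ne\emptyset$, split $V$ into at most $2n/|Y_v|$ sets of size at most $|Y_v|$. Each edge of $G_v$ that meets $Y_v$ lies in the union of $Y_v$ and one of these sets. The number of such edges is thus at most
\[
\frac{2n}{|Y_v|}\cdot C_0(2|Y_v|)^\alpha=O(n^\alpha L^{1-\alpha}).
\]
Summing over $v$, we see that $O(n^{1+\alpha}L^{1-\alpha})$ triangles contain a heavy edge. For a suitable $L=O(M^{1/(\alpha-1)})$, the family $\cT$ of triangles with no heavy edge therefore has at least $n^{1+\alpha}/(2M)$ members. For this family,
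\[
p(\{x\},\{y\},V)\le\frac{Ln^{\alpha-1}}{6|\cT|}\le\frac{LM}{n^2}\qquad\text{and}\qquad p(X,U,U)\le\frac{2C_0|X||U|^\alpha}{6|\cT|}\le C_0M\lambda(X)\lambda(U)^\alpha .
\]
So Theorem~\ref{thm:removal} applies with $\eps=\alpha-1$ and $K=C_0LM=O(M^{\alpha/(\alpha-1)})$. As $G$ has at most $C_0n^{1+\alpha}$ triangles, we get $\exp(-\exp(K^C))\le C_0n^{\alpha-2}$. Hence $K^C\ge\frac12\log\log n$ for large $n$, and the theorem follows with $c=(\alpha-1)/(\alpha C)$.
\end{proof}

For even wheels, a spectral bound on the links replaces Lemma~\ref{lem:link}, and one partition suffices. The next estimate is known (see Janzer~\cite{Jan} and Kim, Lee, Liu, and Tran~\cite{KLLT}), and we include its short proof.

\begin{lemma}
\label{lem:walks}
Let $B$ be the adjacency matrix of a $C_{2k}$-free graph with $n$ vertices and maximum degree at most $d$. Then $\tr B^{2k}\le(2k^2d)^kn$.
\end{lemma}

\begin{proof}
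Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $B$ with eigenvalues $\theta_1,\dots,\theta_n$, and put $N_j(v)=\sum_h|\theta_h|^je_h(v)^2$. For $2\le j\le2k-2$, H\"older's inequality gives
\[
(B^j)_{vv}(B^{2k-j})_{vv}\le N_j(v)N_{2k-j}(v)\le N_2(v)N_{2k-2}(v)\le d\,(B^{2k-2})_{vv}.
\]
Every closed walk of length $2k$ repeats a vertex at two positions that are not cyclically consecutive, and there are at most $2k^2$ pairs of positions. Hence
\[
\tr B^{2k}\le2k^2d\,\tr B^{2k-2}\le2k^2d\,n^{1/k}(\tr B^{2k})^{1-1/k},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
Let $n$ be large, and let $G$ be a $\widehat C_{2k}$-free graph on $n$ vertices with at least $n^{2+1/k}/M$ triangles, where $2\le M\le\log n$. It suffices to show that $M=\Omega\brax{(\log n)^{1/(40k)}}$.

Define heavy edges and the sets $Y_v$ as in the proof of Theorem~\ref{thm:main}, with $\alpha=1+1/k$, so that $|Y_v|=O(n/L)$. Apply the Bondy-Simonovits bound inside $Y_v$, and Theorem~\ref{thm:NV} between $Y_v$ and its complement. This shows that $O(L^{-1/2}n^{1+1/k}+n)$ edges of $G_v$ meet $Y_v$. For a suitable $L=O(M^2)$, the family $\cT$ of triangles with no heavy edge therefore has at least $n^{2+1/k}/(2M)$ members. It satisfies (i) with $K=LM=O(M^3)$.

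Apply Lemma~\ref{lem:pin} to the kernel $A$ and the partition into one part, with $r=\frac14\log_2n$. We obtain a partition $\cP$ with $|\cP|\le n^{1/4}$ such that $\kappa=\kappa_{A,\cP}$ has $\E\kappa\le1/r$.

For a symmetric function $W$ on $V^2$, let $\|W\|_{S_q}$ be the Schatten $q$-norm of the matrix $W/n$, that is, the $\ell^q$ norm of its eigenvalues. For each $x$, the pairs $yz$ with $\{x,y,z\}\in\cT$ form a $C_{2k}$-free graph with maximum degree at most $Ln^{1/k}$. By Lemma~\ref{lem:walks},
\[
\|\mu(x,\cdot,\cdot)\|_{S_{2k}}\le\frac{n^2}{6|\cT|}\brax{2k^2Ln^{1/k}}^{1/2}n^{1/(2k)}=O(M^2).
\]
The matrix $\mu_\cP(x,\cdot,\cdot)$ is an average of such matrices, multiplied on both sides by the orthogonal projection onto the $\cP$-measurable functions. So it obeys the same bound. The matrix $\kappa_x=\kappa(x,\cdot,\cdot)$ is positive semidefinite with entries in $[0,1]$, so $\|\kappa_x\|_{S_1}\le1$ and $\|\kappa_x\|_{S_2}^2\le\E_{y,z}\kappa_x$. H\"older's inequality for Schatten norms gives
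\[
\E_{y,z}[\mu_\cP\,\kappa]\le\|\mu_\cP(x,\cdot,\cdot)\|_{S_{2k}}\,\|\kappa_x\|_{S_1}^{1-1/k}\,\|\kappa_x\|_{S_2}^{1/k}=O\brax{M^2(\E_{y,z}\kappa_x)^{1/(2k)}}.
\]
By Jensen's inequality, $\E[\mu_\cP\,\kappa]=O(M^2r^{-1/(2k)})$. The graph $G$ has $O(n^{5/2})$ triangles, so parts (a) and (b) of Lemma~\ref{lem:count}, with $\cQ=\cP$, yield
\begin{equation}
\label{eqn:upper}
T_\cP(A_\cP)=O\brax{M^3n^{-1/8}+Mr^{-1/(4k)}}=O\brax{M(\log n)^{-1/(4k)}}.
\end{equation}

On the other hand, the set $S=\{A_\cP<1/(6K)\}$ is $\cP$-measurable, so $m_\cP(S)=m(S)\le1/6$ by Lemma~\ref{lem:count}(c). Hence
\[
T_\cP(A_\cP)\ge(6K)^{-3}\big(1-3m_\cP(S)\big)=\Omega(M^{-9}).
\]
Comparing this with \eqref{eqn:upper} gives $M^{10}=\Omega\brax{(\log n)^{1/(4k)}}$, as required.
\end{proof}

\end{document}
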